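# The generalised golden ratio and the gaps of a spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A$ be a finite set of real digits with least element $0$. The spectrum of a base $\beta>1$ is the set of values at $\beta$ of the polynomials with coefficients in $A$. Suppose that the numbers with a $\beta$-expansion over $A$ form an interval. We prove that the spectrum either has finitely many gap lengths or is almost dense, meaning that the gaps longer than any given $\varepsilon>0$ occupy a set of density zero. No arithmetic assumption is made on the base or the digits. Below the generalised golden ratio $\mathcal G(A)$, the first case occurs exactly when $\beta$ is a Pisot number and the ratios of the digits lie in $\mathbb Q(\beta)$. In this range, this extends to every alphabet the theorem of Akiyama, Komornik and Feng on small gaps, and proves for every alphabet a density form of Komornik's conjecture on large gaps. We also show that the pointwise form of that conjecture is false for ternary alphabets.

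*Mathematics Subject Classification* 2020: 11A63, 11R06, 28A80.

*Key words and phrases*: Beta expansions, Generalised golden ratios, Spectra, Pisot numbers

## 1 Introduction and statement of results

Let $A=\{a_0,a_1,\ldots,a_d\}$ be an alphabet of real digits $0=a_0<a_1<\cdots<a_d$, $d\ge1$, and let $\beta>1$. A $\beta$-expansion of $x$ is a sequence $(u_k)\in A^{\mathbb N}$ with $x=\sum_{k\ge1}u_k\beta^{-k}$. The numbers having an expansion form an interval precisely when
$$\beta\le q(A):=1+\frac{a_d}{\max_j(a_{j+1}-a_j)}.$$
The way in which different expansions interact is recorded by the *spectrum*
$$X=X_\beta(A):=\bigcup_{n\ge0}X_n,\qquad X_n:=\Big\{\sum_{k=0}^{n-1}u_k\beta^k:u_k\in A\Big\}.$$
This is a discrete set. The distances between its consecutive points are its *gaps*, and we write $\ell_\beta(A)$ and $L_\beta(A)$ for their lower and upper limits.

The problem of deciding when these limits vanish goes back to Erdős, Joó and Komornik [5]. For $A=\{0,1,\ldots,m\}$, Feng [7] proved that $\ell_\beta(A)=0$ if and only if $\beta<m+1$ and $\beta$ is not a Pisot number. His proof relies on work of Akiyama and Komornik [1]. The upper limit is harder. For $A=\{0,1\}$, Erdős and Komornik [6] showed that $L_\beta(A)>0$ if $\beta$ is a Pisot number or $\beta\ge\frac{1+\sqrt5}2$. Komornik conjectured that $L_\beta(A)=0$ for all other bases. Feng [7] discusses this conjecture and confirms it when $\beta<\sqrt2$ and $\beta^2$ is not a Pisot number.

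Spectra over other alphabets have also been studied, see for example [9]. We say that $X$ has *finite type* if its gaps take finitely many values. One part of Feng's work holds for all alphabets [7, Theorem 1.11].

**Theorem F.** *If $\beta\in(1,q(A)]$ and $\ell_\beta(A)>0$, then $X_\beta(A)$ has finite type.*

When $\ell_\beta(A)=0$, one can construct long intervals in which $X$ is $\varepsilon$-dense; compare [8]. Such constructions do not control the rest of the spectrum. Our first result shows that this behaviour takes over almost everywhere. Denote Lebesgue measure by $|\cdot|$, and call $X$ *almost dense* if, for every $\varepsilon>0$,
$$\lim_{R\to\infty}\ \sup_{y\ge0}\ \frac1R\,\big|\{t\in[y,y+R]:\operatorname{dist}(t,X)>\varepsilon\}\big|=0.$$

**Theorem 1.** *For every alphabet $A$ and every $\beta\in(1,q(A)]$, the spectrum $X_\beta(A)$ either has finite type or is almost dense.*

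The two cases exclude each other, and we would like to know which one occurs. The Pisot criterion of [1, 7] does not hold for arbitrary alphabets, see Remark 4.3. We show that it is restored when there are no non-trivial unique expansions.

Komornik, Lai and Pedicini [13] proved that every alphabet has a *generalised golden ratio* $\mathcal G(A)>1$. In smaller bases the only unique expansions are the constant sequences $\overline{a_0}$ and $\overline{a_d}$, while in larger bases there are others. Baker and Steiner [2] proved that $\mathcal G(A)\le q(A)$ and that $\mathcal G(A)$ depends continuously on the digits. We call $A$ *$\beta$-rational* if $a_j/a_d\in\mathbb Q(\beta)$ for all $j$.

**Theorem 2.** *Let $A$ be any alphabet and $1<\beta<\mathcal G(A)$. If $\beta$ is a Pisot number and $A$ is $\beta$-rational, then $X_\beta(A)$ has finite type. In every other case $X_\beta(A)$ is almost dense, and in particular $\ell_\beta(A)=0$.*

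The proof also tells us how quickly small gaps appear. Let $\gamma_n$ be the least distance between two points of $X_n$.

**Theorem 3.** *Let $1<\beta<\mathcal G(A)$. There are $c,C>0$ such that the following hold for all large $n$.*

- *If $A$ is $\beta$-rational and $\beta$ is a Pisot number, then $\gamma_n\ge c$.*
- *If $A$ is $\beta$-rational and $\beta$ is a Salem number, then $n^{-C}\le\gamma_n\le n^{-c}$.*
- *In every other case, $\gamma_n\le e^{-cn}$ and $\#X_n\ge e^{cn}\beta^n$.*

The lower bounds on $\gamma_n$ are Garsia's [10]. Feng [7, Section 3] asked, for consecutive digits, whether a polynomial lower bound forces a non-Pisot base to be a Salem number. Theorem 3 answers this below $\mathcal G(A)$, for all alphabets.

In view of Komornik's conjecture, one might hope to replace "almost dense" by $L_\beta(A)=0$ in Theorem 2. This is impossible already for three digits. Let $\varrho\approx1.3247$ be the real root of $x^3=x+1$.

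**Theorem 4.** *For every $\beta\in(2,1+\varrho)$ there is a ternary alphabet $A$ with $\beta<\mathcal G(A)$ and $L_\beta(A)>0$. For $A=\{0,5,9\}$ there are infinitely many such bases that are not algebraic integers.*

In a smaller range, Theorem 2 does control every gap. The following extends [7, Theorem 1.4], in that range, to arbitrary alphabets.

**Corollary 5.** *Let $1<\beta<\sqrt{\mathcal G(A)}$. Then $L_\beta(A)=0$, except possibly when $\beta^2$ is a Pisot number and $A$ is $\beta^2$-rational.*

Section 2 contains preliminaries, and Theorem 1 is proved in Section 3. Its main step shows that pairs of points at any prescribed small scale occur with a frequency that is bounded below independently of the scale. A density increment, in the spirit of Hochman's entropy argument [11], finishes the proof. To avoid Diophantine hypotheses, we shift blocks of digits so that pairs of very different sizes act at one scale. A related use of many scales appears in the recent proofs of the exact overlaps conjecture [12, 14], although we use none of their results.

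Theorems 2 and 3 are proved in Section 4. As in [1, 6], we choose digits according to the powers of a conjugate of $\beta$. Our observation is that an extremal choice is a unique expansion. Section 5 proves Theorem 4 and Corollary 5.

We stress that Komornik's conjecture itself, the pointwise statement for $A=\{0,1\}$, is neither proved nor disproved here.

## 2 Remainders, tilings and conjugates

### 2.1 Notation

Multiplying $A$ by a positive constant affects none of our statements. In Sections 2–4 we therefore take $a_d=\beta-1$, and we assume $\beta\le q(A)$. Then consecutive digits differ by at most $1$, and $A$ is $\beta$-rational if and only if $A\subset\mathbb Q(\beta)$.

For a word $w=w_1\cdots w_n\in A^n$ of length $|w|=n$, set
$$\pi(w)=\sum_{k=1}^nw_k\beta^{n-k},\qquad T_w(x)=\beta^nx-\pi(w),\qquad I_w=T_w^{-1}([0,1]).$$
We call $I_w$ a cylinder of level $n$. We have $I_w=\bigcup_{a\in A}I_{wa}$. Hence the cylinders of each level cover $[0,1]$, and all gaps of $X$ are at most $1$. The set of *remainders* of $x\in[0,1]$ at time $n$ is
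$$R_n(x)=(\beta^nx-X_n)\cap[0,1].$$
It is non-empty, and
$$R_{n-|w|}(T_wx)\subset R_n(x)\qquad\text{if }x\in I_w,\ |w|\le n.\tag{2.1}$$

Let $Y_n=X_n-X_n$, $Y=\bigcup_nY_n$ and $D=Y\cap[-1,1]$. Note that $\beta Y\subset Y$. Every positive element of $D$ is a sum of gaps, so $X$ has finite type if and only if $D$ is finite. If it does not have finite type, then $Y$ accumulates at $0$ by Theorem F.

### 2.2 Tilings

Let $U\subset[0,1]$ be a finite union of intervals. A *tiling* of $U$ is a set $\mathcal Q$ of non-empty words whose cylinders partition $U$ up to null sets, and which satisfies $\sum_{w\in\mathcal Q}|w|^2\beta^{-|w|}<\infty$. Put $\kappa=1-\frac13(1-\beta^{-1})<1$.

**Lemma 2.1.** *Let $N\ge1$, and let $U$ be a union of at most $2\beta^N$ intervals. Then $U$ has a tiling by words of length at least $N$ in which, for each $k\ge0$, the cylinders of level greater than $N+k$ have total length at most $3\kappa^k$.*

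*Proof.* At stage $n=N,N+1,\ldots$ we remove cylinders of level $n$ from what is left of $U$, for as long as one fits. Suppose that $m_n$ intervals, of total length $U_n$, remain after stage $n$, and put $b_n=m_n\beta^{-n}$. Each of these intervals has length at most $2\beta^{-n}$, since otherwise a cylinder containing its midpoint would fit. Thus $U_n\le2b_n$.

Each removal at stage $n$ lowers the length by $\beta^{-n}$ and raises the number of intervals by at most one. Hence $U_N+b_N\le3$ and
$$U_{n+1}+b_{n+1}\le U_n+b_n/\beta\le\kappa\,(U_n+b_n).$$
Therefore $U_{N+k}\le3\kappa^k$. $\square$

Choose $N_0$ so large that the cylinders of the words $0^{N_0}$ and $a_d^{N_0+1}$ are disjoint. By Lemma 2.1, these two words belong to a tiling $\mathcal P$ of $[0,1]$, which we fix from now on.

Probabilities and expectations refer to a uniformly distributed $x\in[0,1]$. Given any tiling of $[0,1]$, the point $x$ almost surely lies in exactly one of its cylinders $I_w$. Moreover, $T_wx$ is uniformly distributed and independent of $w$.

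Iterating this with $\mathcal P$, we obtain an expansion $u_1u_2\cdots$ of $x$ which is a concatenation of independent, identically distributed blocks. We call $t$ a *cut* if a block ends at position $t$. The block lengths have finite mean and greatest common divisor $1$. By the renewal theorem [4], the probability that $t$ is a cut tends to the reciprocal of this mean. So there is $c_0>0$ with
$$\mathbb P(t\text{ is a cut})\ge c_0\qquad\text{for all large }t.\tag{2.2}$$

### 2.3 Persistent differences

We call $e\in Y\cap(0,1)$ *persistent* if $\beta^ne\notin Y_n$ for all $n\ge0$. If two points of $[0,1]$ differ by a persistent $e$, then their sets of remainders at any time $n$ are disjoint.

Let $K=\mathbb Q(\beta)$, and let $V\subset\mathbb R$ be the $K$-linear span of $A$.

**Lemma 2.2.** *Suppose that there is no persistent difference. Let $\varphi:V\to K$ be $K$-linear, and let $|\cdot|_v$ be an absolute value on $K$ with $|\beta|_v>1$. Then $|\varphi|_v$ is bounded on $D$.*

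*Proof.* Let $M$ be the maximum of $|\varphi|_v$ on $A-A$. On $Y_n$ we have $|\varphi|_v\le M|\beta|_v^n/(|\beta|_v-1)$. Each $e\in Y\cap(0,1)$ satisfies $\beta^ne\in Y_n$ for some $n$, so $|\varphi(e)|_v\le M/(|\beta|_v-1)$. The remaining elements of $D$ are negatives of these or belong to $\{0,\pm1\}$. $\square$

**Lemma 2.3.** *Suppose that $X$ does not have finite type and that there is no persistent difference. Then $\beta$ is algebraic, and the following hold.*

1. *There are an embedding $\sigma:K\to\mathbb C$ with $|\sigma(\beta)|=1$ and a $K$-linear map $\varphi:V\to K$ such that $\sigma\circ\varphi$ is unbounded on $Y\cap[0,\frac12]$.*
2. *There is $C>0$ with $\gamma_n\ge n^{-C}$ for all $n\ge2$.*

*Proof.* Let $\varphi_1,\ldots,\varphi_r$ be the coordinates with respect to a basis of $V$. After scaling the basis we have $\varphi_i(Y)\subset\mathbb Z[\beta]$.

Suppose that $\beta$ is transcendental, and consider the absolute value $|f(\beta)/g(\beta)|_v=2^{\deg f-\deg g}$. For every $j$ there is $e\in Y\cap(0,\beta^{-j})$. Then $\beta^je\in D$ and $\max_i|\varphi_i(\beta^je)|_v\ge2^j$, contradicting Lemma 2.2. Thus $K$ is a number field.

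Let $e\in D\cap Y_n$, and consider $|\varphi_i(e)|_v$ at each place $v$ of $K$. It is at most $1$ at the non-archimedean places with $|\beta|_v\le1$. It is bounded at the archimedean places with $|\beta|_v<1$, by summing a geometric series. It is bounded at the finitely many places with $|\beta|_v>1$, by Lemma 2.2. Finally, it is $O(n)$ at the archimedean places with $|\beta|_v=1$.

If (1) failed, the coordinates of the elements of $Y\cap[0,\frac12]$ would have bounded denominators and bounded conjugates. This set would then be finite, whereas it accumulates at $0$.

For (2), let $e\in Y_n\cap(0,1]$, and let $j$ be maximal with $\beta^je\le1$. Apply Lemma 2.2 to $\beta^je\in D$ and the usual absolute value on $K\subset\mathbb R$. This gives $|\varphi_i(e)|=O(\beta^{-j})=O(e)$. Choose $i$ with $\varphi_i(e)\ne0$. The product formula and the bounds above yield $1=O(e\,n^{[K:\mathbb Q]})$. $\square$

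## 3 Finite type or almost dense

### 3.1 Counting remainders

We first show that, unless $X$ has finite type, a typical point has many remainders.

**Lemma 3.1.** *If there is a persistent difference, then there is $c>0$ with $\mathbb E\log\#R_n(x)\ge cn$ for all large $n$.*

*Proof.* Let $\pi(v')-\pi(v)$ be persistent, where $v,v'\in A^k$. The interval $J=I_v\cap I_{v'}$ has positive length. For $x\in J$ and $n\ge k$, the sets $R_{n-k}(T_vx)$ and $R_{n-k}(T_{v'}x)$ are disjoint subsets of $R_n(x)$. Hence
$$\log\#R_n(x)\ge\log2+\tfrac12\log\#R_{n-k}(T_vx)+\tfrac12\log\#R_{n-k}(T_{v'}x).$$

Put $\lambda_n=\mathbb E\log\#R_n(x)$, and $\lambda_n=0$ for $n<0$. Fix tilings of $[0,1]\setminus J$, $T_vJ$ and $T_{v'}J$. Applying (2.1) on each of their cylinders and integrating, we get
$$\lambda_n\ge|J|\log2+\sum_{i\ge1}\alpha_i\lambda_{n-i}\qquad(n\ge k),$$
where $(\alpha_i)$ is a probability vector, independent of $n$, with finite mean $\bar\alpha$. By induction, $\lambda_n\ge(n-k)|J|(\log2)/\bar\alpha$ for all $n$. $\square$

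**Lemma 3.2.** *Under the assumptions of Lemma 2.3, the probability that $\#R_n(x)\ge\lfloor n^{1/10}\rfloor$ tends to $1$.*

*Proof.* Take $\sigma$ and $\varphi$ from Lemma 2.3, and put $\psi=\sigma\circ\varphi$ and $z=1/\sigma(\beta)$. Then $|z|=1$, and $z$ is not a root of unity. For a constant $\Psi\in\mathbb C$, define
$$G(w)=z^{|w|}\psi(\pi(w))+(z^{|w|}-1)\Psi,\qquad\Delta(\mathcal Q)=\sum_{w\in\mathcal Q}\beta^{-|w|}G(w).$$
We have
$$G(vw)=G(v)+z^{|v|}G(w),\qquad G(w)=O(|w|).\tag{3.1}$$
Since $\sum_{w\in\mathcal P}\beta^{-|w|}z^{|w|}\ne1$, we can choose $\Psi$ so that $\Delta(\mathcal P)=0$.

We claim that some tiling $\mathcal Q$ of $[0,1]$ has $\Delta(\mathcal Q)\ne0$. Let $v,v'$ be words of equal length with $e=\pi(v')-\pi(v)\in[0,\frac12]$, and let $J=I_v\cap I_{v'}$. Tile $T_vJ=[e,1]$ and $T_{v'}J=[0,1-e]$ using Lemma 2.1 with $N=1$, and prefix the words by $v$ and $v'$ respectively. This gives two tilings of $J$. By (3.1), their values of $\Delta$ are
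$$|J|\,(G(v)+O(1))\qquad\text{and}\qquad|J|\,(G(v')+O(1)),$$
with constants independent of $v$ and $v'$. As $|G(v')-G(v)|=|\psi(e)|$ is unbounded, we can make these values different. Complete both tilings by the same tiling of $[0,1]\setminus J$. At least one of the results has $\Delta\ne0$, which proves the claim. Fix such a $\mathcal Q$ and write $\Delta=\Delta(\mathcal Q)$.

Call a time $t$ *favourable* if $\operatorname{Re}(z^t\Delta)\ge|\Delta|/2$. Given $h\ge1$, we build an expansion of $x$ block by block, keeping a total $B$ which starts at $0$. Suppose that the word built so far has length $t$. If $t$ is favourable and $B<h$, we take the next block from $\mathcal Q$ and add $\operatorname{Re}(z^t\Delta)$ to $B$. Otherwise we take it from $\mathcal P$. In both cases we use the block whose cylinder contains the current remainder.

Since $z^{N_0}$ is not a root of unity, there is $b$ such that, for every $t$, one of $t,t+N_0,\ldots,t+bN_0$ is favourable. As $0^{N_0}\in\mathcal P$, the expected number of blocks, and hence of digits, spent waiting for a favourable time is uniformly bounded. Only $O(h)$ blocks are taken from $\mathcal Q$. So the last of them ends at a time $\tau$ with $\mathbb E\tau=O(h)$, and from then on $h\le B\le h+|\Delta|$.

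Let $W$ be the first concatenation of blocks with length at least $n$, and let $w^{(h)}$ be its prefix of length $n$. By (3.1), the quantity $\operatorname{Re}G-B$, evaluated after each block, is a martingale whose increments have bounded variance. The word $W$ has at most $n$ blocks, so at that moment $\operatorname{Re}G(W)-B$ has second moment $O(n)$. The squared length of the last block of $W$ is at most the sum of the squared lengths of the first $n$ blocks. Hence $G(W)-G(w^{(h)})$ also has second moment $O(n)$. The inequalities of Markov (for $\tau$) and Chebyshev now give
$$\mathbb P\big(|\operatorname{Re}G(w^{(h)})-h|\ge\tfrac12n^{3/5}\big)=O(h/n+n^{-1/5}).$$

Apply this with $h=in^{3/5}$ for the integers $1\le i\le n^{1/10}$. Outside an event of probability $O(n^{-1/10})$, the corresponding numbers $G(w^{(h)})$ are distinct. Then so are the numbers $\pi(w^{(h)})$, and each gives an element of $R_n(x)$. $\square$

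### 3.2 Close pairs at a prescribed scale

We say that two real numbers form a *pair of scale* $i\in\mathbb Z$ if their distance lies in $(\beta^{-i-1},\beta^{-i}]$. Let $\mathcal W_{N,j}$ be the set of $v\in A^N$ such that $\pi(v)$ is the smaller member of a pair of scale $j$ in $X_N$. Put $P_{N,j}=\bigcup_{v\in\mathcal W_{N,j}}I_v$.

**Proposition 3.3.** *Suppose that $X$ does not have finite type. There is $\delta>0$ such that, for every $j\ge0$, we have $|P_{N,j}|\ge\delta$ for all large $N$.*

The point is that $\delta$ does not depend on $j$.

*Proof.* For a finite set $F\subset\mathbb R$, let $S(F)$ be the set of scales of its pairs. Then
$$\#F\le\lceil\beta\rceil^{\#S(F)}.\tag{3.2}$$
Indeed, if $i=\min S(F)$, then $F$ splits into at most $\lceil\beta\rceil$ sets of diameter at most $\beta^{-i-1}$. None of them has a pair of scale $i$, so (3.2) follows by induction on $\#S(F)$.

For $w\in A^n$, write $S(w)=S(X_n\cap[\pi(w)-1,\pi(w)+1])$. The elements of $S(w)$ are bounded below by a constant depending only on $\beta$. With the expansion $u_1u_2\cdots$ of Section 2.2, put
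$$p_{n,i}=\mathbb P\big(i\in S(u_1\cdots u_n)\big).$$
The set $\beta^nx-R_n(x)$ lies in $X_n$ and within distance $1$ of $\pi(u_1\cdots u_n)$. Thus (3.2) gives
$$\sum_ip_{n,i}\ge\frac{\mathbb E\log\#R_n(x)}{\log\lceil\beta\rceil}.$$

We claim that there is $c>0$ with the following property. For every $j$, there are $n$ and a finite non-empty set $H$ of integers $i\ge j$ such that
$$\Sigma:=\sum_{i\in H}p_{n,i}\ge c\min\{n,\#H\}.\tag{3.3}$$
The scales below $j$ contribute at most $j+O(1)$ to $\sum_ip_{n,i}$. If there is a persistent difference, we take $n$ large and let $H$ consist of all $i\ge j$ with $p_{n,i}>0$. Then (3.3) follows from Lemma 3.1. Otherwise, Lemma 3.2 shows that $\sum_ip_{n,i}$ is at least a constant multiple of $\log n$, while Lemma 2.3(2) shows that only $O(\log n)$ terms are non-zero. For large $n$, a single $i\ge j$ then satisfies (3.3). This proves the claim.

Fix $j$, $n$ and $H$, and let $N$ be large. For $i\in H$, put $t_i=N-n-(i-j)$ and define the event
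$$E_i=\{t_i\text{ is a cut, and }i\in S(u_{t_i+1}\cdots u_{t_i+n})\}.$$
Let $Z$ be the number of these events that occur. The expansion starts afresh at a cut, so (2.2) gives $\mathbb EZ\ge c_0\Sigma$. For the same reason,
$$\mathbb P(E_i\cap E_{i'})\le\mathbb P(E_i)\,p_{n,i'}\qquad\text{if }t_{i'}\ge t_i+n.$$
For each $i$, at most $\min\{n,\#H\}\le\Sigma/c$ indices $i'$ satisfy $t_i\le t_{i'}<t_i+n$. Hence $\mathbb EZ^2\le2(1+c^{-1})\,\Sigma\,\mathbb EZ$. By the Cauchy–Schwarz inequality,
$$\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{c_0}{2(1+c^{-1})}=:3\delta.$$

Suppose that $E_i$ occurs at $x$, and write $t=t_i$. There are $w,w'\in A^n$ with
$$|\pi(w)-\pi(u_{t+1}\cdots u_{t+n})|\le1,\qquad\pi(w')-\pi(w)\in(\beta^{-i-1},\beta^{-i}].$$
Put $v=u_1\cdots u_tw$ and $v'=u_1\cdots u_tw'$. For every $s\in A^{i-j}$, the numbers $\pi(vs)<\pi(v's)$ form a pair of scale $j$ in $X_N$. Therefore $I_v\subset P_{N,j}$.

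The cylinder $I_v$ meets $I_{u_1\cdots u_{t+n}}$, which has the same length and contains $x$. So the concentric triples of the components of $P_{N,j}$ cover $\{Z>0\}$. It follows that $|P_{N,j}|\ge\delta$. $\square$

### 3.3 Shrinking the gaps

*Proof of Theorem 1.* Suppose that $X$ does not have finite type. Put
$$r_n(x)=\min R_n(x)\in[0,1],\qquad\theta_n=\int_0^1r_n(x)\,dx,\qquad\theta=\limsup_{n\to\infty}\theta_n.$$
Thus $r_n(x)$ is the distance from $\beta^nx$ to the nearest point of $X_n$ on its left. We show that $\theta=0$.

Assume that $\theta>0$. Fix $j_0$ with $\beta^{-j_0}\le\theta/2$, and set $s_0=\beta^{-j_0-1}$. Let $\eta>0$, and choose an even $k$ such that $3\kappa^{k/2}\le\eta$ and $\theta_i\le\theta+\eta$ for all $i\ge k/2$. Put $j=j_0+k$, and let $N$ be large.

Let $v\in\mathcal W_{N,j}$. There is $v'\in A^N$ for which $s=\beta^k(\pi(v')-\pi(v))$ lies in $(s_0,\theta/2]$. For $x\in I_v$, write $r=r_k(T_vx)$. Then $r=T_{vw}x$ for some $w\in A^k$, and $T_{v'w}x=r-s$. Hence $R_{N+k}(x)$ always contains $r$, and it contains $r-s$ when $r\ge\theta/2$. In both cases,
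$$r_{N+k}(x)\le r-s_0(r-\theta/2).$$
The mean of $r_{N+k}$ over $I_v$ is therefore at most
$$(1-s_0)\theta_k+s_0\theta/2\le\theta+\eta-s_0\theta/2.$$

Choose a maximal family of cylinders $I_v$, $v\in\mathcal W_{N,j}$, with disjoint interiors. Their triples cover $P_{N,j}$, so their total length is at least $\delta/3$ by Proposition 3.3. Their complement consists of at most $\beta^N+1$ intervals, and we tile it using Lemma 2.1. On a cylinder $I_w$ of this tiling with $|w|\le N+k/2$, the mean of $r_{N+k}$ is at most $\theta_{N+k-|w|}\le\theta+\eta$, by (2.1). The other cylinders have total length at most $\eta$. Altogether,
$$\theta_{N+k}\le\theta+2\eta-\delta s_0\theta/6\qquad\text{for all large }N.$$
Since $\delta$ and $s_0$ do not depend on $\eta$, this contradicts the definition of $\theta$. Hence $\theta_n\to0$.

Now fix $\varepsilon>0$ and $n$. The intervals $y+[0,\beta^n]$ with $y\in\beta^nX$ cover $[0,\infty)$. As $y+X_n\subset X$, the points of such an interval at distance more than $\varepsilon$ from $X$ have measure at most $\beta^n\theta_n/\varepsilon$. A minimal cover of an interval of length $R$ uses at most $2R\beta^{-n}+4$ of these intervals. So the upper limit in the definition of almost density is at most $2\theta_n/\varepsilon$. Letting $n\to\infty$ completes the proof. $\square$

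## 4 Spectra below the generalised golden ratio

In this section $\beta<\mathcal G(A)$, so that $\overline0$ and $\overline{a_d}$ are the only unique expansions. If $(u_i)$ and $(u_i')$ are expansions of the same point, then
$$e_n:=\pi(u_1\cdots u_n)-\pi(u_1'\cdots u_n')\in D\qquad\text{for all }n.\tag{4.1}$$

**Proposition 4.1.** *If there is no persistent difference, then $A\subset K$ and $\beta$ is a Pisot or Salem number.*

*Proof.* As $a_d=\beta-1$, we have $1\in V$. Choose a $K$-linear map $\varphi:V\to K$ with $\varphi(1)=1$. Let $|\cdot|_v$ be an absolute value on $K$ with $|\beta|_v>1$, and let $K_v$ be the completion. By Lemma 2.2 and (4.1), the sum
$$\Phi(x)=\sum_{i\ge1}\varphi(u_i)\beta^{-i}\in K_v$$
is the same for all expansions $(u_i)$ of $x$. The coding map $A^{\mathbb N}\to[0,1]$ is a quotient map, so $\Phi$ is continuous. Moreover $\Phi(0)=0$ and $\Phi(1)=1$. Thus $K_v$ is not totally disconnected, and $v$ is archimedean. Since no non-archimedean absolute value has $|\beta|_v>1$, the number $\beta$ is an algebraic integer.

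Now let $\sigma:K\to\mathbb C$ be any embedding with $|\sigma(\beta)|>1$, the inclusion being allowed. Put $\psi=\sigma\circ\varphi$ and $z=1/\sigma(\beta)$. For $\omega\in\mathbb C$ and $\tau\in\mathbb R$, define
$$f_i(a)=\operatorname{Re}\big(\omega z^i\psi(a)\big)+\tau\beta^{-i}a\qquad(a\in A,\ i\ge1).$$
By the first paragraph, $\sum_if_i(u_i)$ depends only on the point that $(u_i)$ represents.

Fix $\omega$. For all but countably many $\tau$, each $f_i$ has exactly one maximiser. The sequence of these maximisers is then the only sequence maximising $\sum_if_i(u_i)$. It is therefore a unique expansion, so it equals $\overline0$ or $\overline{a_d}$. By continuity in $\tau$,
$$\max_{a\in A}f_i(a)=\max\{0,f_i(a_d)\}\qquad\text{for all }\tau\text{ and all }i.$$
Furthermore, the value $\tau_0$ of $\tau$ at which $f_i(a_d)=0$ is independent of $i$. Otherwise some intermediate $\tau$ would give a non-constant sequence of maximisers.

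At $\tau=\tau_0$ we thus have $f_i(a)\le0$ for all $i$ and $a$. Replacing $\omega$ by $-\omega$ replaces $\tau_0$ by $-\tau_0$ and gives the opposite inequality. Taking $\omega=1$ and $\omega=\sqrt{-1}$, we find $\zeta\in\mathbb C$ with
$$(\beta z)^i\psi(a)=\zeta a\qquad\text{for all }a\in A,\ i\ge1.$$
Since $\psi(a_d)=\sigma(\beta)-1\ne0$, it follows that $\beta z=1$. Hence $\sigma$ is the inclusion, and all other conjugates of $\beta$ lie in the closed unit disc. For the inclusion, $a=a_d$ gives $\zeta=1$. So $a=\varphi(a)\in K$ for every digit $a$. $\square$

**Lemma 4.2.** *If $A\subset K$ and $\beta$ is a Salem number, then $X$ does not have finite type.*

*Proof.* Suppose that $D$ is finite. Choose an embedding $\sigma$ with $|\sigma(\beta)|=1$. The powers of $z=1/\sigma(\beta)$ are dense in the unit circle. Choose $\omega$ on the unit circle such that, for each $i$, the function $a\mapsto\operatorname{Re}(\omega z^i\sigma(a))$ has a single maximiser $u_i\in A$. The sequence $(u_i)$ is not constant, because $\operatorname{Re}(\omega z^i\sigma(a-a'))$ takes both signs when $a\ne a'$.

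So there is a different expansion $(u_i')$ of the same point. With $e_n$ as in (4.1),
$$\operatorname{Re}\big(\omega z^n\sigma(e_n)\big)=\sum_{i=1}^n\operatorname{Re}\big(\omega z^i\sigma(u_i-u_i')\big).$$
The terms on the right are non-negative and not all zero, and the left side is bounded. Hence it converges to some $\lambda>0$. As $D$ is finite and $(z^n)$ is dense, every $\xi$ on the unit circle satisfies $\operatorname{Re}(\xi\sigma(e))=\lambda$ for some $e\in D$. But each $e$ allows at most two values of $\xi$, a contradiction. $\square$

*Proof of Theorems 2 and 3.* Suppose first that $A\subset K$ and that $\beta$ is a Pisot or Salem number. The elements of $Y$ have a common denominator. Their conjugates under the embeddings other than the inclusion are bounded in the Pisot case, and are $O(n)$ on $Y_n$ in the Salem case.

In the Pisot case, $D$ is therefore finite. So $X$ has finite type and $\gamma_n$ is bounded below.

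In the Salem case, taking norms gives $\gamma_n\ge n^{-C}$. By Lemma 4.2, $X$ does not have finite type, so it is almost dense by Theorem 1. Lemmas 3.1 and 3.2 show that, for large $n$, some $R_n(x)\subset[0,1]$ has at least $\lfloor n^{1/10}\rfloor$ elements. Hence $\gamma_n=O(n^{-1/10})$.

In every other case, Proposition 4.1 provides a persistent difference. By Lemma 3.1 and Jensen's inequality,
$$\beta^{-n}\#X_n=\mathbb E\,\#R_n(x)\ge e^{cn}$$
for large $n$. Since $X_n\subset[0,\beta^n]$, the numbers $\gamma_n$ decay exponentially. Thus $X$ does not have finite type, and it is almost dense by Theorem 1. $\square$

*Remark* 4.3. The hypothesis of Theorem 2 cannot be relaxed to $\beta\le q(A)$. Consider the substitution $\chi(\mathsf a)=(\mathsf{aba})^2$, $\chi(\mathsf b)=(\mathsf{ab})^4$, and give $\mathsf a$ and $\mathsf b$ the lengths $1$ and $\sqrt2$. Then $\chi$ multiplies lengths by $\beta=4+2\sqrt2$.

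The word $\mathsf{aba}$ occurs at the start of each of the eight bracketed blocks of $\chi(\mathsf{aba})=(\mathsf{aba})^2(\mathsf{ab})^4(\mathsf{aba})^2$. Let $A$ be the set of these eight positions. The largest digit is $10+7\sqrt2$ and the largest difference of consecutive digits is $2+\sqrt2$, so $q(A)=\beta$. By induction, each element of $X_n$ is the position of an occurrence of $\mathsf{aba}$ in $\chi^n(\mathsf{aba})$. All gaps are therefore at least $1$, although $\beta$ has the conjugate $4-2\sqrt2>1$.

## 5 Behaviour of individual gaps

We now drop the normalisation $a_d=\beta-1$. The case $h=1$ of [2, Theorem 4] gives
$$\mathcal G(\{0,1,m\})=\frac m{m-1}\qquad\text{for }\varrho^2\le m\le2.\tag{5.1}$$
Below this value we construct a point with only finitely many remainders. For two digits, such finite orbits were studied by Bandt [3].

*Proof of Theorem 4.* Let $\beta>2$, $k\ge1$ and
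$$m=1+\beta^{-1}+\cdots+\beta^{-k},\qquad A=\{0,1,m\}.$$
Then $m<\beta/(\beta-1)<2$. If $m\ge\varrho^2$, then $\beta<\mathcal G(A)$ by (5.1). For $\beta<1+\varrho$ we have $\beta/(\beta-1)>1+1/\varrho=\varrho^2$, so this is the case for all large $k$.

Put $x=1/(\beta-1)<1$, $I=[0,mx]$ and $F=\{x\beta^{-i}:0\le i\le k\}$. Consider the maps $y\mapsto\beta y-a$, $a\in A$. They send points outside $I$ to points outside $I$. The three images of $x$ are
$$\beta x\notin I,\qquad\beta x-1=x,\qquad\beta x-m=x\beta^{-k}.$$
For $1\le i\le k$, the images of $x\beta^{-i}$ are $x\beta^{1-i}$ and two negative numbers. Hence $(\beta^nx-X_n)\cap I\subset F$ for all $n$.

Every element of $X$ smaller than $\beta^n$ belongs to $X_n$. Thus $X$ misses the interval $(\beta^nx-mx,\ \beta^nx-x)$ for every $n$, and
$$L_\beta(A)\ge\frac{m-1}{\beta-1}>0.$$

The alphabet $\{0,5,9\}$ is a multiple of $\{0,1,\frac95\}$, and $\frac95>\varrho^2$. For each $k\ge3$, the equation $\sum_{i=0}^k\beta^{-i}=\frac95$ has a solution $\beta_k\in(2,\frac94)$, and the argument above applies to it. This number is a root of
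$$4t^k-5(t^{k-1}+\cdots+t+1).$$
The polynomial is primitive, and it is irreducible by Eisenstein's criterion at $5$. So the numbers $\beta_k$ are distinct, and none is an algebraic integer. $\square$

By Theorem 2, the spectra $X_{\beta_k}(\{0,5,9\})$ are almost dense, even though their gaps do not tend to zero.

*Proof of Corollary 5.* Put $X'=X_{\beta^2}(A)$. This set has bounded gaps, and it is almost dense by Theorem 2. Separating even and odd powers, as in [1, 7], gives $X=X'+\beta X'$.

Suppose that $y>0$ and $\operatorname{dist}(y,X)>2\varepsilon$. Every point within $\varepsilon$ of $y-\beta X'$ is then at distance more than $\varepsilon$ from $X'$. As $X'$ has bounded gaps, such points fill a proportion of $[0,y]$ that is bounded below independently of $y$. For large $y$ this contradicts almost density. Hence $\operatorname{dist}(y,X)\to0$ as $y\to\infty$. $\square$
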